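\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\spc}{${\rm spin^c}$}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Arbitrary Baas-Sullivan singularities]{Geometric $K$-homology with an arbitrary Baas-Sullivan singularity}
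\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Deeley's geometric $K$-homology groups of manifolds with singularities modelled on a closed \spc\ manifold $P$, with no assumption on the normal bundle of $P$. The answer is governed by two integers: the index $k$ of the Dirac operator of $P$, and the greatest common divisor $c$ of its indices twisted by products of exterior powers of the tangent bundle. An index map identifies the geometric group with the subgroup of mod $k$ $K$-homology on which the Bockstein is annihilated by $c$. The generalized Bockstein sequence is therefore exact in general if and only if $c=|k|$. We also classify the resulting theories, show that the Baum-Connes isomorphism passes to every singularity, and treat the real case.
\end{abstract}
\maketitle

\section{Introduction}
This paper computes the geometric $K$-homology of manifolds with one Baas-Sullivan singularity. Fix a closed \spc\ manifold $P$. A $P$-manifold is a compact \spc\ manifold $Q$ whose boundary is identified with a product $\beta Q\times P$. The bordism theory of these objects is developed in \cite{Baas} and \cite[Chapter VIII]{Rud}. Their index theory was studied by Freed and Melrose \cite{FM} when $P$ is a finite set, and by Botvinnik \cite{Bot} and Rosenberg \cite{Ros} for some further choices of $P$.

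Extending his work on $\Z/k$-manifolds \cite{Dee1,Dee2}, Deeley \cite{Dee} used $P$-manifolds as cycles in the Baum-Douglas model \cite{BD}. This gives a group $K_*(X;P;A)$ for each finite CW-complex $X$ and unital $C^*$-algebra $A$. Multiplication by $P$, the inclusion of nonsingular cycles, and passage to $\beta Q$ define the generalized Bockstein sequence
\begin{equation}\label{bock}
\cdots\to K_{n-p}(X;A)\xrightarrow{\Phi}K_n(X;A)\xrightarrow{r}K_n(X;P;A)\xrightarrow{\delta}K_{n-p-1}(X;A)\to\cdots,
\end{equation}
where $p=\dim P$. The main results of \cite{Dee}, Theorems 3.10 and 3.11, say that \eqref{bock} is exact and that the groups depend only on the class of $P$ in $K_*(pt)$. Both assume that the stable normal bundle of $P$ is trivial, because the proofs modify a cycle by its normal bundle. To our knowledge this assumption has not been weakened since.

One would like to drop the assumption, as one can in bordism. We show that both statements then become false, and we find what replaces them. Let $k$ be the index of the Dirac operator of $P$. Let $c$ be the greatest common divisor of the indices of its twists by tensor products of exterior powers of the tangent bundle; thus $c$ divides $k$. Our main result, Theorem \ref{main}, is that for \emph{every} $P$ there is a natural exact sequence
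\begin{equation}\label{ses}
0\to K_n(X;A)/k\xrightarrow{\ r\ }K_n(X;P;A)\xrightarrow{\ \delta\ }\{g\in K_{n-p-1}(X;A): cg=0\}\to 0 .
\end{equation}
The extension is determined as well. It is the restriction of the universal coefficient sequence of mod $k$ $K$-homology, in which $K_*(X;P;A)$ is embedded by an index map.

It follows that \eqref{bock} is exact for all $X$ and $A$ if and only if $c=|k|$ (Theorem \ref{bockthm}). This holds for all odd-dimensional $P$ and for the K3 surface, but fails for most \spc\ structures on $\mathbb{CP}^2$. The numbers $|k|$ and $c$, with the parity of $p$, form a complete invariant of the theory (Theorem \ref{unique}). For example, $S^8$ and $\mathbb{HP}^2$ both represent zero in $K_0(pt)$, yet
$$K_*(X;S^8;A)\cong K_*(X;A)\oplus K_{*-1}(X;A),\qquad K_*(X;\mathbb{HP}^2;A)\cong K_*(X;A).$$
In Section 4 we show that the assembly map for $P$-manifolds is an isomorphism whenever the Baum-Connes map is, whether or not \eqref{bock} is exact. Section 5 contains examples and Section 6 treats $KO$-theory.

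The proof does not use normal bundles of $P$-manifolds. We first impose only modification by trivial bundles, in the spirit of the bordism descriptions of $K$-homology by Jakob \cite{Jak} and Raven \cite{Rav}. This gives a module over a ring $\cR$ built from $K_*(MSpin^c)$. The remaining modifications amount to tensoring with $\Z$ over $\cR$, a description analogous to the theorem of Hopkins and Hovey \cite{HH}. The problem becomes the computation of an annihilator in $\cR$. The characteristic numbers that appear are those of Anderson, Brown and Peterson \cite{ABP}.

Throughout, manifolds are smooth and compact, $X$ is a finite CW-complex and $A$ is a unital $C^*$-algebra. As in \cite{Dee}, the components of $P$ may have different dimensions, all of the same parity $p\in\{0,1\}$; we write $P_d$ for the union of those of dimension $d$. Groups are graded modulo two, except in Section 6. The Dirac operator of $N$ is $D_N$. For an abelian group $G$ we put $G/m=G/mG$ and $G[m]=\{g:mg=0\}$, so that $G/0=G[0]=G$.

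\section{Preliminaries}
\subsection{Manifolds with Baas-Sullivan singularities}
\begin{define}
A \emph{$P$-manifold} consists of a \spc\ manifold with boundary $Q$, a closed \spc\ manifold $\beta Q$, and a \spc\ diffeomorphism $\partial Q\cong\beta Q\times P$. We denote by $\hat Q$ the space obtained by attaching $Q$ to $\beta Q$ along the projection $\partial Q\to\beta Q$. A map from the $P$-manifold to a space $Y$ is a map $\hat Q\to Y$. The $P$-manifold \emph{bounds} if $\beta Q=\partial W$ and $Q\cup(W\times P)$ is a \spc\ boundary, with the given maps extending compatibly. We write $\Omega^P_*(Y)$ for the resulting bordism group and $\Omega_*(Y)$ for ordinary \spc\ bordism, both graded modulo two.
\end{define}

Baas' sequence
\begin{equation}\label{baas}
\cdots\to\Omega_{n-p}(Y)\xrightarrow{\times P}\Omega_n(Y)\xrightarrow{r}\Omega^P_n(Y)\xrightarrow{\delta}\Omega_{n-p-1}(Y)\to\cdots
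\end{equation}
is exact for every $P$; see \cite{Baas} or \cite[Theorem VIII.1.6]{Rud}. The gluing argument that proves this does not need the components of $P$ to have equal dimension. We use the standard spectrum-level form of \eqref{baas}. Let $\mathbf M=\bigvee_{i\in\Z}\Sigma^{2i}MSpin^c$, let $\phi:\Sigma^p\mathbf M\to\mathbf M$ be right multiplication by $[P]$, and let $\mathbf H$ be its mapping cone. Since right and left multiplication commute, the cofibre sequence of $\phi$ is one of left $\mathbf M$-module spectra.

\begin{prop}\label{PT}
There is a natural isomorphism $\Omega^P_*(Y)\cong\pi_*(\mathbf H\wedge Y_+)$. It identifies \eqref{baas} with the sequence of the mapping cone, and Cartesian product with closed manifolds with the action of $\mathbf M$.
\end{prop}
\begin{proof}
Fix an embedding $P\subset\R^a$. For large $b$, embed $\beta Q$ in $\R^b$ and extend the product embedding of $\partial Q$ to a neat embedding of $Q$ in $[0,\infty)\times\R^{b+a}$. The Pontryagin-Thom collapse gives a map $u$ from a sphere to $\mathbf M\wedge Y_+$ and a null-homotopy of $\phi u$. Such a pair is an element of $\pi_*(\mathbf H\wedge Y_+)$. The construction respects bordisms and products on the left, and it maps \eqref{baas} to the sequence of the cone. The Five Lemma applies.
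\end{proof}

\subsection{Bundles and $K$-theory}
A $P$-bundle in the sense of \cite{Dee} is a pair of bundles on $Q$ and $\beta Q$ identified over $\partial Q$. By clutching, this is the same as a bundle on $\hat Q$. This applies both to \spc\ bundles and to bundles of finitely generated projective $A$-modules. In particular, the group denoted $K^0(Q,\beta Q;P;A)$ in \cite{Dee} is $K^0(\hat Q;A)=K_0(C(\hat Q)\otimes A)$.

Let $K$ be the complex $K$-theory spectrum. Operator $K$-theory is given by a functor $A\mapsto\mathbf K(A)$ to $K$-modules \cite[Section 9]{Bun}. Its zeroth space $Z_A$ represents $K^0(-;A)$ on finite complexes, and $\pi_*(\mathbf K(A)\wedge X_+)\cong KK^*(C(X),A)$. We work in the homotopy category of $K$-modules \cite{EKMM}. A $K$-module $F$ with $\pi_0F$ free and $\pi_1F=0$ is a wedge of copies of $K$; we call it \emph{free}. For such an $F$ and any $K$-module $E$,
\begin{equation}\label{free}
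[F,E]=\Hom(\pi_0F,\pi_0E),\qquad \pi_*(F\wedge_KE)=\pi_0F\otimes\pi_*E .
\end{equation}

\begin{lemma}\label{BG}
Let $G$ be a compact Lie group with representation ring $R(G)=\Z[u_1,\dots,u_a,v_1^{\pm1},\dots,v_b^{\pm1}]$, where the $v_j$ are one-dimensional. Let $\mathfrak a$ be the augmentation ideal. Then $K_1(BG)=0$ and
$$K_0(BG)=\varinjlim_m\Hom(R(G)/\mathfrak a^m,\Z).$$
This group is free, with basis dual to the monomials in the $u_i-\dim u_i$ and the $v_j-1$.
\end{lemma}
\begin{proof}
Write $BG$ as an increasing union of finite complexes $Y_m$. By the completion theorem \cite{AS}, the tower $K^1(Y_m)$ is pro-zero and the tower $K^0(Y_m)$ is pro-isomorphic to $R(G)/\mathfrak a^m$. The latter group is free on the monomials of degree less than $m$. Now pass to the direct limit in the universal coefficient sequences
$$0\to\Ext(K^{j+1}(Y_m),\Z)\to K_j(Y_m)\to\Hom(K^j(Y_m),\Z)\to0 .\qedhere$$
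\end{proof}

The hypothesis holds when $G$ is connected with simply connected commutator subgroup \cite{Ste}, hence for every $Spin^c(n)$. It also holds for $SO(2n+1)$. Indeed, let $z_1,\dots,z_n$ be the standard characters of a maximal torus and put $y_i=z_i+z_i^{-1}-2$. Then $R(SO(2n+1))=\Z[\pi^1,\dots,\pi^n]$, where $\pi^j$ is the $j$th elementary symmetric function of the $y_i$. This ring is also generated by the exterior powers of the standard representation. The $\pi^j$ are compatible with stabilization. For a partition $J$, let $m_J$ be the monomial symmetric function of the $y_i$, regarded as a polynomial in the $\pi^j$. The $m_J$ form a basis of $\Z[\pi^1,\pi^2,\dots]$. We denote the determinant line bundle of a \spc\ structure by $L$.

The next lemma is a variant of known computations for $BSpin$ (see \cite{ABP,KL}); we prove it in the form that we need.

\begin{lemma}\label{BSpinc}
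We have $K_1(BSpin^c)=0$, and $K_0(BSpin^c)$ is free with basis dual to the classes $(L-1)^im_J$.
\end{lemma}
\begin{proof}
Put $G_n=Spin^c(2n+1)$ and $H_n=SO(2n+1)\times U(1)$. Lemma \ref{BG} and passage to the limit give the assertion for $BSO\times BU(1)$. They also show that $K_*(BSpin^c)$ is even and torsion-free. It is therefore enough to show that $BSpin^c\to BSO\times BU(1)$ is an isomorphism on $K_0[1/2]$ and on $K_0/2$. The first holds because the fibre is $B\Z/2$.

For the second, let $\Delta_n$ be the spinor representation. Then
$$R(G_n)=\Z[L^{\pm1},\pi^1,\dots,\pi^{n-1},\Delta_n],\quad \Delta_n^2=L\prod_i(y_i+4),\quad \Delta_{n+1}|_{G_n}=2\Delta_n .$$
Define a ring homomorphism $\psi:R(G_{n+1})/2\to R(H_n)/2$ by fixing $L,\pi^1,\dots,\pi^n$ and sending $\Delta_{n+1}$ to zero. It preserves augmentation ideals. Since $\pi^{n+1}=L^{-1}\Delta_{n+1}^2$ modulo two, both composites of two consecutive arrows in
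$$R(H_{n+1})/2\to R(G_{n+1})/2\xrightarrow{\psi}R(H_n)/2\to R(G_n)/2$$
are the restriction maps. Dualizing by Lemma \ref{BG}, we see that the direct systems $K_0(BG_n)/2$ and $K_0(BH_n)/2$ have the same limit.
\end{proof}

\subsection{Characteristic numbers}
\begin{define}\label{kc}
If $p=1$, put $k=c=0$. If $p=0$, put $k=k(P)=\ind(D_P)$, and let $c=c(P)\geq0$ generate the ideal of $\Z$ generated by the numbers
$$\ind\big(D_{P_d}\otimes\Lambda^{j_1}T_{\C}P_d\otimes\cdots\otimes\Lambda^{j_s}T_{\C}P_d\big),\qquad d,s,j_1,\dots,j_s\geq0 .$$
\end{define}
Thus $c$ divides $k$. Equivalently, $c$ is the greatest common divisor of the numbers $\ind(D_{P_d}\otimes m_J(TP_d))$.

\begin{lemma}\label{czero}
We have $c=0$ if and only if all characteristic numbers of all the $P_d$ formed from $c_1(L)$ and the Pontryagin classes vanish.
\end{lemma}
\begin{proof}
We may assume that $p=0$. The class ${\rm ch}(\pi^j)$ is $p_j$ plus terms of higher degree in the Pontryagin classes, and $\hat A$ begins with $1$. Hence the classes $\hat A\,{\rm ch}(m_J)$ span the subalgebra of $H^*(P_d;\Q)$ generated by the Pontryagin classes. By the index theorem, $c=0$ if and only if $\langle e^{c_1(L)/2}\omega,[P_d]\rangle=0$ for all $d$ and all monomials $\omega$ in these classes. At most one power of $c_1(L)$ contributes to each such number.
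\end{proof}

\section{Geometric models}
We recall the groups of \cite[Section 3]{Dee}.

\begin{define}\label{group}
A \emph{cycle} is a triple $u=(Q,\xi,f)$, where $Q$ is a $P$-manifold, $\xi\in K^0(\hat Q;A)$ and $f:\hat Q\to X$. Let $V$ be a \spc\ bundle of even rank on $\hat Q$. The \emph{modification} of $u$ by $V$ is
$$u^V=(S(V\oplus1),\ q^*\xi\cdot\tau_V,\ f\circ q).$$
Here $q$ is the projection of the sphere bundle, and the Bott class $\tau_V$ is the push-forward of $1$ along the north pole section. The group $K_*(X;P;A)$ is the bordism group of cycles modulo the relations $u^V=u$. Closed manifolds give $K_*(X;A)$ in the same way.
\end{define}

The bordism group of cycles is $\Omega^P_*(X\times Z_A)$. A closed even-dimensional \spc\ manifold $N$ with a class $\eta\in K^0(N)$ acts on it by Cartesian and tensor product. Modification by the trivial plane bundle is the action of $t=[S^2,\tau]$, where $S^2$ has its bounding structure. For any CW-complex $Y$, put
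$$\cN^P_*(Y;A)=\Omega^P_*(Y\times Z_A)[t^{-1}],\qquad \cN_*(Y;A)=\Omega_*(Y\times Z_A)[t^{-1}].$$
These are modules over the commutative ring $\cR=\cN_0(pt;\C)$. Smashing the cofibre sequence of $\phi$ with $K$ gives a triangle of $K$-modules
\begin{equation}\label{triangle}
\Sigma^p\cM\xrightarrow{\phi}\cM\xrightarrow{r}\cH\xrightarrow{\delta}\Sigma^{p+1}\cM,\qquad \cM=\mathbf M\wedge K,\quad\cH=\mathbf H\wedge K .
\end{equation}

\begin{lemma}\label{stable}
Let $E=\mathbf K(A)\wedge Y_+$. There are natural isomorphisms
$$\cN_*(Y;A)\cong\pi_*(\cM\wedge_KE),\qquad\cN^P_*(Y;A)\cong\pi_*(\cH\wedge_KE),$$
compatible with products, $\phi$, $r$ and $\delta$. In particular $\cR=\pi_0\cM$, and each $\sigma\in\cR$ acts through endomorphisms of the $K$-modules $\cM$ and $\cH$ that commute with $r$ and $\delta$.
\end{lemma}
\begin{proof}
Use Proposition \ref{PT} and the canonical map $\Sigma^\infty(Z_A)_+\to\mathbf K(A)$, which respects multiplication by $K$-theory classes. The base point of $Z_A$ gives a splitting
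$$\Omega^P_*(Y\times Z_A)=\Omega^P_*(Y)\oplus\pi_*(\mathbf H\wedge Y_+\wedge Z_A).$$
Since $S^2$ bounds, $t$ kills the first summand and preserves the second. On the second it is double suspension followed by the Bott map $S^2\wedge Z_A\to Z_A$. The telescope of the spectra $\Sigma^{-2i}\Sigma^\infty Z_A$ along these maps is $\mathbf K(A)$. So inverting $t$ gives $\pi_*(\mathbf H\wedge E)=\pi_*(\cH\wedge_KE)$. The same argument applies to $\mathbf M$.
\end{proof}

Let $\Int\subset\Q[x]$ be the ring of integer-valued polynomials, which has basis $\binom xi$, $i\ge0$. Put $\Lambda=\Z[b_1,b_2,\dots][t^{\pm1}]$. For $J=(j_1,\dots,j_s)$ write $b_J=b_{j_1}\cdots b_{j_s}$.

\begin{prop}\label{ring}
The $K$-module $\cM$ is free. There is a ring isomorphism $\cR\cong\Int\otimes\Lambda$, given for $\dim N=2n$ by
$$[N,\eta]\mapsto t^n\sum_{i,J}\ind\big(D_N\otimes\eta\otimes(L-1)^i\,m_J(TN)\big)\binom xi b_J .$$
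\end{prop}
\begin{proof}
We have $\pi_j\cM=\bigoplus_nK_{j+2n}(MSpin^c)$. Compose the Thom isomorphism with the inversion of $BSpin^c$, which exchanges normal and tangent bundles. This identifies $K_*(MSpin^c)$ with $K_*(BSpin^c)$ and sends $[N,\eta]$ to $g_*(\eta\cap[N])$, where $g$ classifies the stable tangent bundle. By the index theorem, the pairing of this element with a class $\zeta$ is $\ind(D_N\otimes\eta\otimes g^*\zeta)$. Lemma \ref{BSpinc} now shows that $\cM$ is free and that the map is bijective. It is multiplicative because the classes
$$\sum_i\binom xi(L-1)^i=L^x,\qquad \sum_Jm_Jb_J=\prod_i(1+b_1y_i+b_2y_i^2+\cdots)$$
take Whitney sums to products.
\end{proof}

Let $\varepsilon:\cR\to\Z$ be evaluation at $x=0$, $b_j=0$, $t=1$, so that $\varepsilon[N,\eta]=\ind(D_N\otimes\eta)$. Let $I$ be its kernel. Put $\rho=[P,1]\in\cR$ if $p=0$, and $\rho=0$ if $p=1$. On homotopy groups the map $\phi$ in \eqref{triangle} is multiplication by $\rho$. Moreover,
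\begin{equation}\label{content}
\varepsilon(\rho)=k,\qquad c=\text{the gcd of the coefficients of }\rho|_{x=0}\in\Lambda .
\end{equation}
By Lemma \ref{czero} and the index theorem, $c=0$ implies $\rho=0$.

\begin{prop}\label{quot}
There are natural isomorphisms
$$K_*(X;P;A)\cong\cN^P_*(X;A)/I\cN^P_*(X;A),\qquad K_*(X;A)\cong\cN_*(X;A)/I\cN_*(X;A).$$
\end{prop}
\begin{proof}
We treat the first; the second is the same argument for closed manifolds. Let $B_m=BSpin^c(2m)$. A cycle over $X\times B_m$ is a cycle over $X$ together with a \spc\ bundle of rank $2m$ on $\hat Q$. We can either modify by this bundle or forget it. Both operations apply to bordisms and commute with $t$, so they define homomorphisms
$${\rm mod}_m,\ {\rm pr}_m:\ \cN^P_*(X\times B_m;A)\to\cN^P_*(X;A).$$
Let $\mathcal D$ be the sum of the images of the maps ${\rm mod}_m-{\rm pr}_m$. A bundle of non-constant rank can be treated one component of $\hat Q$ at a time. Also, $t$ acts as the identity on $K_*(X;P;A)$, so inverting it does not change this group. Hence $K_*(X;P;A)=\cN^P_*(X;A)/\mathcal D$.

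By Lemma \ref{BG}, the module $K\wedge(B_m)_+$ is free. Lemma \ref{stable} and \eqref{free} therefore show that the external product
$$K_0(B_m)\otimes\cN^P_*(X;A)\to\cN^P_*(X\times B_m;A)$$
is an isomorphism. It factors through the unit map $K_0(B_m)\to\cN_0(B_m;\C)$. So its target is spanned by the products $[N,\eta,V]\times u$, where $N$ is closed, $V$ is a \spc\ bundle on $N$, and $u\in\cN^P_*(X;A)$. In such a product the bundle comes from the first factor, so
$$({\rm mod}_m-{\rm pr}_m)([N,\eta,V]\times u)=\big([N,\eta]^V-[N,\eta]\big)\,u .$$
Thus $\mathcal D=I'\cN^P_*(X;A)$, where $I'\subset\cR$ is the ideal generated by all the differences $[N,\eta]^V-[N,\eta]$.

Modification preserves the index, so $I'\subset I$. Conversely, $t-1\in I'$. If $V$ is a normal bundle of $N$ with the complementary \spc\ structure, then $S(V\oplus1)$ is stably framed as a \spc\ manifold. In that case $[N,\eta]^V$ is an integer times a power of $t$, by Proposition \ref{ring}. Every element of $\cR$ is therefore congruent modulo $I'$ to an integer, and $I'=I$.
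\end{proof}

From now on let $E=\mathbf K(A)\wedge X_+$. By \eqref{free} we have $\cN_*(X;A)=\cR\otimes\pi_*E$. Proposition \ref{quot} then recovers the usual identification $K_*(X;A)=\pi_*E$. It also shows that $\Phi$ is multiplication by $k$.

The quotient by $I$ is not an exact functor. The next lemma computes its effect on the kernel of $\rho$.

\begin{lemma}\label{ann}
Let $G$ be an abelian group and let $\cA(G)$ be the kernel of $\rho$ on $\cR\otimes G$. The map $\cA(G)/I\cA(G)\to G$ induced by $\varepsilon$ is injective, with image $G[c]$.
\end{lemma}
\begin{proof}
If $c=0$ then $\rho=0$ and the claim is clear. Suppose that $c\ne0$. All the functors involved commute with direct sums and filtered colimits. So we may assume that $G$ is $\Z$ or $\Z/q$, where $q$ is a power of a prime $\ell$. If $G=\Z$, both groups vanish because $\cR$ is an integral domain.

Let $G=\Z/q$. By Mahler's theorem \cite{Mah}, the $\binom xi$ form a basis for the locally constant functions from the $\ell$-adic integers $\Z_\ell$ to $\Z/q$. Hence $\cR/q$ is the ring of locally constant functions $\Z_\ell\to\Lambda/q$. Put $\rho_0=\rho|_{x=0}$ and let $\cA_0$ be the annihilator of $\rho_0$ in $\Lambda/q$.

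Evaluation at $0$ maps $\cA(G)$ to $\cA_0$. This map is onto: $\rho$ is constant modulo $q$ on a compact open neighbourhood of $0$, and an element of $\cA_0$ can be extended by zero from that neighbourhood. Its kernel lies in $I\cA(G)$. Indeed, if $g(0)=0$ then $g=eg$, where $e$ is the characteristic function of the support of $g$, and $e$ lifts to an element of $\Int$ vanishing at $0$. Consequently
$$\cA(G)/I\cA(G)\cong\cA_0/(I\cap\Lambda)\cA_0 .$$

By \eqref{content}, $\rho_0=c\rho'$ with $\rho'$ nonzero in the integral domain $\Lambda/\ell$. Multiplication by $\rho'$ is injective on each $\ell^i\Lambda/\ell^{i+1}\Lambda$, hence on $\Lambda/q$. So $\cA_0=\Lambda\otimes G[c]$, and the quotient above is $G[c]$.
\end{proof}

We next construct the index map. Define a $K$-module $C$ by the triangle
$$\Sigma^pK\xrightarrow{k}K\xrightarrow{\iota}C\xrightarrow{\partial}\Sigma^{p+1}K,$$
and put $K_*(X;A;k)=\pi_*(C\wedge_KE)$. For $k\neq0$ this is $K$-homology with coefficients in $\Z/k$. For $k=0$ it is $K_*(X;A)\oplus K_{*-p-1}(X;A)$.

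\begin{prop}\label{index}
There is a homomorphism $\Ind:K_*(X;P;A)\to K_*(X;A;k)$, natural in $X$ and $A$, such that $\Ind\circ\, r=\iota$ and $\partial\circ\Ind=\delta$.
\end{prop}
\begin{proof}
By \eqref{free}, $\varepsilon$ is induced by a unique map $\varepsilon:\cM\to K$. It satisfies $\varepsilon\phi=k\varepsilon$, and $\varepsilon\sigma=\varepsilon(\sigma)\varepsilon$ for $\sigma\in\cR$. We shall find $\theta:\cH\to C$ with
\begin{equation}\label{theta}
\theta r=\iota\varepsilon,\qquad\partial\theta=\varepsilon\delta,\qquad\theta\sigma=\varepsilon(\sigma)\theta\quad(\sigma\in\cR).
\end{equation}
Then $\theta\wedge_KE$ vanishes on $I\cN^P_*(X;A)$, and it induces $\Ind$ by Proposition \ref{quot}.

Suppose that $p=0$. Completing $\varepsilon$ to a map of triangles gives a $\theta$ satisfying the first two equations. We claim that any $h:\cH\to C$ with $hr=0$ and $\partial h=0$ is zero. If $k\ne0$, then $h$ factors through $\delta$, and $[\Sigma\cM,C]=0$ because $\pi_1C=0$. If $k=0$, then $h=\iota h'$ for some $h':\cH\to K$. As $\iota$ is split injective, $h'r=0$. So $h'$ factors through $\delta$, and $[\Sigma\cM,K]=0$. This proves the claim. It shows that $\theta$ is unique, and applying it to $h=\theta\sigma-\varepsilon(\sigma)\theta$ gives the third equation.

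Suppose that $p=1$. Then $\phi=0$ in \eqref{triangle}. Choose $w\in\pi_0\cH$ with $\delta w=1$, using periodicity. The $K$-module $\cH$ is free, with $\pi_0\cH=\cR\,r(1)\oplus\cR\,w$. Define $\theta:\cH\to C\simeq K\vee K$ by $\sigma r(1)+\sigma'w\mapsto(\varepsilon(\sigma),\varepsilon(\sigma'))$. The equations \eqref{theta} hold on homotopy groups, which suffices by \eqref{free}.
\end{proof}

So $\Ind$ is canonical for even $P$. For odd $P$ it depends on the single choice of $w$, which is independent of $X$ and $A$.

\begin{theorem}\label{main}
Let $P$ be any closed \spc\ manifold of parity $p$, with $k$ and $c$ as in Definition \ref{kc}. The following diagram is natural in $X$ and $A$, commutes, and has exact rows:
{\small\minCDarrowwidth16pt
$$\begin{CD}
0@>>>K_n(X;A)/k@>r>>K_n(X;P;A)@>\delta>>K_{n-p-1}(X;A)[c]@>>>0\\
@.@|@VV\Ind V@VV{\rm inclusion}V@.\\
0@>>>K_n(X;A)/k@>\iota>>K_n(X;A;k)@>\partial>>K_{n-p-1}(X;A)[k]@>>>0
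\end{CD}$$}
Consequently $\Ind$ is an isomorphism
$$K_*(X;P;A)\cong\{v\in K_*(X;A;k): c\,\partial v=0\}.$$
\end{theorem}
\begin{proof}
Write $G_n=K_n(X;A)$. The triangle \eqref{triangle} and Lemma \ref{stable} give an exact sequence of $\cR$-modules
$$0\to(\cR/\rho\cR)\otimes G_n\xrightarrow{r}\cN^P_n(X;A)\xrightarrow{\delta}\cA(G_{n-p-1})\to0 .$$
Tensor it over $\cR$ with $\cR/I=\Z$. By \eqref{content}, Proposition \ref{quot} and Lemma \ref{ann}, the result is an exact sequence
$$G_n/k\xrightarrow{r}K_n(X;P;A)\xrightarrow{\delta}G_{n-p-1}[c]\to0 .$$
The bottom row of the diagram is exact by the definition of $C$, and the squares commute by Proposition \ref{index}. Since $\Ind\circ\,r=\iota$ is injective on $G_n/k$, so is $r$. The last assertion follows by a diagram chase.
\end{proof}

\begin{theorem}\label{bockthm}
For every $P$, the sequence \eqref{bock} satisfies $\ker r={\rm im}\,\Phi$ and $\ker\delta={\rm im}\,r$, and
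$$\ker\Phi/{\rm im}\,\delta=K_*(X;A)[k]\big/K_*(X;A)[c].$$
It is exact for all $X$ and $A$ if and only if $c=|k|$. If $c\neq|k|$, it fails for $A=\C$ and a complex $X$ of dimension at most two.
\end{theorem}
\begin{proof}
Only the failure remains to be shown. For $m\geq1$ let $X_m=S^1\cup_me^2$, so that $\tilde K_0(X_m)=0$ and $K_1(X_m)=\Z/m$. If $k=0\neq c$, take $X=pt$. If $0<c<|k|$, take $X=X_{|k|}$.
\end{proof}

The image of $\delta$ depends only on which cycles exist. So the failure cannot be repaired by changing the equivalence relation on them.

\begin{theorem}\label{unique}
The graded functors $K_*(-;P;-)$ and $K_*(-;P';-)$ are naturally isomorphic if and only if $|k(P)|=|k(P')|$, $c(P)=c(P')$, and $P$ and $P'$ have the same parity.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem \ref{main}, since replacing $k$ by $-k$ changes $\partial$ only by a sign. For necessity take $A=\C$. The even and odd groups of a point are $(\Z/k,0)$ if $c\ne0$. If $c=0$, they are $(\Z,\Z)$ for $p=0$ and $(\Z^2,0)$ for $p=1$. They therefore determine $|k|$, $p$, and whether $c=0$. If $c\neq0$, the reduced even group of $X_m$ is $(\Z/m)[c]$. Its order is $\gcd(m,c)$, and these orders determine $c$.
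\end{proof}

\begin{cor}
The functor $X\mapsto K_*(X;P;\C)$ extends to a homology theory if and only if $c=|k|$ or $(k,c)=(0,1)$.
\end{cor}
\begin{proof}
In these two cases the functor is $K_*(X;\C;k)$ and $K_*(X)$ respectively. Conversely, suppose that $c\neq0$ and apply the reduced even group to the cofibre sequence $S^1\to X_m\to S^2\xrightarrow{m}S^2$. We obtain
$$0\to(\Z/m)[c]\to\Z/k\xrightarrow{m}\Z/k .$$
If $k\neq0$, exactness for $m=|k|$ forces $c=|k|$. If $k=0$, exactness for $m=c$ forces $c=1$.
\end{proof}

\section{The assembly map for $P$-manifolds}
Let $\Gamma$ be a discrete group with finite classifying space $B\Gamma$. Let $C^*(\Gamma)$ be its reduced or full $C^*$-algebra, and let $\mathcal L$ be the Mishchenko bundle. The assembly map of \cite[Section 4]{Dee} is
$$\mu_P:K_*(B\Gamma;P;\C)\to K_*(pt;P;C^*(\Gamma)),\qquad(Q,\xi,f)\mapsto(Q,\xi\otimes f^*\mathcal L).$$
It is well defined because tensoring with $f^*\mathcal L$ commutes with bordism and modification. On closed manifolds the same formula gives the Baum-Connes map $\mu$. The next result was proved in \cite[Theorem 4.2]{Dee} for $P$ with trivial stable normal bundle.

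\begin{theorem}
Let $P$ be arbitrary. If $\mu$ is an isomorphism, then so is $\mu_P$. If $\mu$ is split injective, then $\mu_P$ is injective.
\end{theorem}
\begin{proof}
On cycles, $\mu_Pr=r\mu$ and $\delta\mu_P=\mu\delta$. So $\mu_P$ is the middle arrow of a map between the sequences \eqref{ses}. The outer arrows are obtained from $\mu$ by the additive functors $G\mapsto G/k$ and $G\mapsto G[c]$. These preserve isomorphisms and split injections.
\end{proof}

\section{Examples}
\begin{ex}
We have $c=|k|$ for every odd-dimensional $P$, and for every $P$ with $k=\pm1$; in the latter case the groups vanish. We also have $c=|k|$ if $P$ has a single dimension and its rational Pontryagin classes vanish, since each twisted index is then a multiple of $k$. This recovers \cite[Theorems 3.10 and 3.11]{Dee} for manifolds of a single dimension.
\end{ex}

\begin{ex}
Let $P$ have dimension four and signature $s$. Then $\ind(D_P\otimes\pi^1)=p_1[P]=3s$, and the higher $m_J$ contribute nothing. Hence $c=\gcd(k,3s)$.

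The K3 surface has $k=c=2$. It gives mod two $K$-homology, although it is not stably parallelizable.

Let $h$ generate $H^2(\mathbb{CP}^2)$, and give $\mathbb{CP}^2$ the structure with $c_1=(2m+1)h$, $m\ge0$. Then $k=m(m+1)/2$ and $c=\gcd(k,3)$. So \eqref{bock} is always exact precisely when $m$ is $1$ or $2$. For $m=0$ we get
$$K_*(X;\mathbb{CP}^2;A)\cong K_*(X;A)\oplus K_{*-1}(X;A)[3].$$
\end{ex}

\begin{ex}
The manifold $\mathbb{HP}^2$ has Pontryagin numbers $p_1^2=4$ and $p_2=7$. Therefore
$$k=\frac{7p_1^2-4p_2}{5760}=0,\qquad\ind(D\otimes\pi^1)=\frac{p_1^2-2p_2}{12}-\frac{p_1^2}{24}=-1 .$$
So $(k,c)=(0,1)$, and $r:K_*(X;A)\to K_*(X;\mathbb{HP}^2;A)$ is an isomorphism.

The manifold $(\mathbb{CP}^1)^4$ has index $1$ and stably trivial tangent bundle. The union of $\mathbb{HP}^2$ with $m$ copies of it has $(k,c)=(m,1)$. Taking $a$ copies of this union gives $(k,c)=(am,a)$, and $S^8$ gives $(0,0)$. Connected sums preserve bordism classes. Hence every pair $(|k|,c)$ with $c\mid k$ is realized by a connected manifold of dimension eight.
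\end{ex}

\begin{ex}
Let $P$ be the union of a point and $\mathbb{CP}^1$ with the opposite of its complex \spc\ structure. Then $(k,c)=(0,1)$, so \eqref{bock} is not exact. Both components are even-dimensional and have trivial stable normal bundle. The hypothesis of \cite[Theorem 3.10]{Dee} must therefore be read as including that the components have equal dimension.

For $X=pt$ and $A=\C$ the failure can be checked directly, and the check works whenever $k=0\neq c$. Every cycle satisfies $[\beta Q,\xi]\cdot[P]=0$ in $\Omega_*(Z_\C)\otimes\Q$. This is a free module over the polynomial ring $\Omega_*(pt)\otimes\Q$, in which $[P]\neq0$. So $[\beta Q,\xi]$ is torsion and has index zero. Thus $\delta=0$, while $\Phi=0$ as well.
\end{ex}

\section{Generalizations}
The method also applies to real $K$-theory. Let $P$ be a closed spin manifold of a single dimension $p$, and let $A$ be a real unital $C^*$-algebra. Define the $\Z/8$-graded groups $KO_*(X;P;A)$ as in Definition \ref{group}, using spin $P$-manifolds and modifications by spin bundles whose rank is a positive multiple of eight. Let $\alpha\in KO_p$ be the index of $D_P$. The group $KO_p$ is cyclic. Let $\gamma$ generate the subgroup spanned by the indices of the twists of $D_P$ by tensor products of exterior powers of $TP$. Let $C_\alpha$ be the cone of $\alpha:\Sigma^pKO\to KO$, and let $\mathbf{KO}(A)$ be the $KO$-module representing the $K$-theory of $A$ (see \cite{LNS}).

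\begin{theorem}
Write $G_n=KO_n(X;A)$. There is a natural exact sequence
$$0\to G_n/\alpha G_{n-p}\xrightarrow{r}KO_n(X;P;A)\xrightarrow{\delta}\ker(\gamma:G_{n-p-1}\to G_{n-1})\to0 .$$
A natural index map embeds it in the corresponding sequence for the homology theory $\pi_*(C_\alpha\wedge_{KO}\mathbf{KO}(A)\wedge X_+)$. The Bockstein sequence is exact for all $X$ and $A$ if and only if $\Z\alpha=\Z\gamma$.
\end{theorem}
\begin{proof}
Replace $MSpin^c$ by $MSpin$, $K$ by $KO$, period two by period eight, and $t$ by the class of $S^8$ with its Bott class. Proposition \ref{PT} and Lemma \ref{stable} are unchanged. Three other steps need an argument.

\emph{Freeness.} Let $Y$ be $BSpin(8m)$ or $BSpin$. Then $K_1(Y)=0$, and $K_0(Y)$ has a basis dual to a family of classes $\zeta_j$. For $BSpin(8m)$ these are the monomials of Lemma \ref{BG}. For $BSpin$ they are the $m_J$, by the proof of Lemma \ref{BSpinc} with $L$ omitted. All representations of $Spin(8m)$ and $SO(2n+1)$ are real, so the $\zeta_j$ are complexifications of real classes. All but finitely many of these vanish on any given finite subcomplex. By the Milnor sequence they define a map $Y_+\to\bigvee_jKO$, and hence a map of $KO$-modules $KO\wedge Y_+\to\bigvee_jKO$.

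Its cone $F$ satisfies $K\wedge_{KO}F=0$. By Wood's theorem, $K$ is the cone of the Hopf element $\eta:\Sigma KO\to KO$. So the nilpotent element $\eta$ acts invertibly on $F$, and $F=0$. The proofs of Propositions \ref{ring} and \ref{quot} now apply, using normal bundles of rank divisible by eight. They give $\cR=\Lambda$, $\cN_*=\Lambda\otimes G_*$ and $KO_*(X;P;A)=\cN^P_*/I\cN^P_*$.

\emph{The annihilator.} The class of $P$ is $\sum_J\ind(D_P\otimes m_J)\,b_J\in KO_p[b_1,b_2,\dots]$. Its coefficients generate $\Z\gamma$, so it equals $\rho'\gamma$ for an integral polynomial $\rho'$ with coprime coefficients. Multiplication by $\rho'$ is injective on $\Lambda\otimes G$ for every abelian group $G$; as in Lemma \ref{ann}, it suffices to check this for $\Z$ and $\Z/q$. The kernel of $[P]$ on $\Lambda\otimes G_*$ is therefore $\Lambda\otimes\ker\gamma$. Its quotient by $I$ is $\ker\gamma$.

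\emph{The index.} The Atiyah-Bott-Shapiro orientation $MSpin\to KO$ is a map of commutative ring spectra \cite{Joa}. It induces a map of $KO$-algebras $MSpin\wedge KO\to KO$ that sends $[P]$ to $\alpha$. Base change along this map gives an $(MSpin\wedge KO)$-linear map from the cone of $[P]$ to $C_\alpha$, compatible with the two triangles. The module $\cH$ is a wedge of suspensions of this cone by multiples of eight. Extending by Bott periodicity gives a map $\theta$ satisfying \eqref{theta}.

The proof of Theorem \ref{main} now yields the first two assertions, and also exactness when $\Z\alpha=\Z\gamma$. If $\alpha=0\neq\gamma$, exactness fails for $X=pt$ and $A=\R$. In the remaining case $KO_p\cong\Z$ and $|\alpha|>|\gamma|>0$. Take $A=\R$ and $X=X_m$ with $m=|\alpha|$. The bottom cell embeds $KO_p/m$ in $KO_{p+1}(X_m)$. Its class is therefore killed by $\alpha$ but not by $\gamma$.
\end{proof}

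For the non-bounding circle we have $\alpha=\gamma=\eta$, so $KO_*(X;S^1;\R)$ is complex $K$-homology. This agrees with the theories used in \cite{Bot,Ros}.

Our index map is constructed topologically, and we do not give an analytic formula for it. We also do not treat several simultaneous singularities, or the variant of \cite[Section 6]{Dee} in which $P$ carries an auxiliary vector bundle.

\end{document}
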